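\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\thk}{\mathrm{th}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Homogeneous continua which are not Alexandroff manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous continuum, Alexandroff manifold, $V^n$-continuum, Cantor manifold, partition, mapping torus}
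\subjclass[2020]{54F15, 54F45, 55M10, 57S05}

\begin{document}
\begin{abstract} For every $3\le n\le\w$ we construct an $n$-dimensional homogeneous Peano continuum $X$ containing two sets with non-empty interiors that can be separated, for each $\e>0$, by a closed set admitting an $\e$-map into a tree. So $X$ is not a $V^3$-continuum in the sense of Alexandroff, which answers a question of Todorov and Valov in the negative. The space $X$ is a mapping torus with a dense vanishing family of gluings (called a twisted torus). Its homogeneity follows from a general theorem saying that a generic twisted torus is homogeneous whenever its fiber carries a sufficiently flexible group of homeomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study how thin the partitions of a homogeneous continuum can be. All continua are metrizable, and a continuum $X$ is {\em homogeneous} if its homeomorphism group acts transitively on $X$. A closed set $P\subset X$ is a {\em partition} between two sets if $X\setminus P$ is the union of disjoint open neighborhoods of these sets. A map defined on a compact metric space is an {\em $\e$-map} if its fibers have diameter $<\e$. The following strengthening of the notion of a Cantor manifold is due to Alexandroff \cite{Al}.

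\begin{definition} A continuum $X$ is called a {\em $V^n$-continuum} (or an {\em Alexandroff $n$-manifold}) if for any disjoint closed sets $A,B\subset X$ with non-empty interiors there is $\e>0$ such that no partition between $A$ and $B$ admits an $\e$-map onto a compactum of dimension $\le n-2$.
\end{definition}

Homogeneous continua are known to have several weaker properties of this kind. Krupski \cite{Kr} proved that each $n$-dimensional homogeneous continuum is a Cantor $n$-manifold. By a result of Karassev, Krupski, Todorov and Valov \cite{KKTV1}, it is even a strong Cantor $n$-manifold. If it is locally connected, then no $F_\sigma$-set of dimension $\le n-2$ cuts any of its regions \cite{KV}. Todorov and Valov \cite[Question 2.4]{TV} asked whether each $n$-dimensional homogeneous continuum is a $V^n$-continuum, and whether this is true at least for locally connected ones. The answer is positive for homogeneous ANRs with non-trivial $n$-th cohomology \cite{KTV} and for strongly locally homogeneous continua \cite{KKTV2}. We shall show that both questions have negative answers in every dimension $n\ge3$. Below $\II=[0,1]$ and $\IT=\IR/\IZ$.

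\begin{theorem}\label{main1} For every $3\le n\le\w$ there are a continuum $X$ and a surjective map $\pr:X\to\IT$ with the following properties.
\begin{enumerate}
\item $X$ is homogeneous and locally connected.
\item $\dim X=n$, and each fiber of $\pr$ contains a copy of the cube $\II^n$.
\item For any disjoint closed arcs $A,B\subset\IT$ and any $\e>0$ some partition between $\pr^{-1}(A)$ and $\pr^{-1}(B)$ admits an $\e$-map into a tree.
\end{enumerate}
\end{theorem}

A partition in $X$ restricts to a partition in each subcontinuum, so the third statement has the following consequence.

\begin{corollary} Each $V^3$-subcontinuum of $X$ lies in a single fiber of $\pr$. In particular, $X$ is not a $V^k$-continuum for any $k\ge 3$.
\end{corollary}

Question 2.9 of \cite{TV} asks whether two closed sets with non-empty interiors in an $n$-dimensional homogeneous continuum can be joined by a $V^{n-k-1}$-continuum that misses a given $F_\sigma$-set of dimension $\le k$. By the corollary, the answer is negative for all $0\le k\le n-4$. We do not address the case $n=2$ of the first question, nor its restriction to ANRs, which is a conjecture of Krupski (see \cite{TV}).

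Theorem~\ref{main1} is deduced in Section~\ref{s:main1} from two results stated in Section~\ref{s:tori}. The first one, Theorem~\ref{main2}, turns any continuum $F$ with a flexible group of homeomorphisms into a homogeneous continuum over $\IT$ with fiber $F$ and thin partitions. It is proved in Sections~\ref{s:hom} and \ref{s:exist}. The second one, Theorem~\ref{main3}, supplies the fiber, and its proof occupies Sections~\ref{s:thin}--\ref{s:flex}.

\section{Twisted tori and flexible groups}\label{s:tori}

In this section we describe the spaces which will serve as our examples. All maps and pseudometrics are assumed to be continuous. For maps $f,g$ into a space with a pseudometric $\rho$ we put $\rho(f,g)=\sup_x\rho(f(x),g(x))$, and $f^*\rho$ stands for the pseudometric $\rho(f(x),f(y))$.

Let $(F,d)$ be a continuum. Its homeomorphism group $\HH(F)$ is a topological group with the complete metric $\hat d(g,h)=d(g,h)+d(g^{-1},h^{-1})$. Open balls of this metric are denoted by $B(g,\e)$, and $\|g\|=d(g,\id)$.

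Arcs in $\IT$ are ordered by the orientation of $\IT$. The {\em split circle} $\hat\IT$ is obtained by replacing each $\theta\in\IT$ with two points $\theta^-$ and $\theta^+$. For an open arc $I=(\alpha,\beta)$ put $\hat I=\{\alpha^+,\beta^-\}\cup\{\theta^\pm:\theta\in I\}$. These sets form a clopen base of a compact Hausdorff topology on $\hat\IT$.

\begin{definition} A {\em labeling} is a function $a:\IT\to\HH(F)$ such that for each $\e>0$ only finitely many $\theta$ satisfy $\|a(\theta)\|\ge\e$. A point $\theta$ is {\em unlabeled} if $a(\theta)=\id$. The {\em twisted torus} $X_a$ is the decomposition space of $\hat\IT\times F$ whose elements are the doubletons
$$\big\{(\theta^-,x),(\theta^+,a(\theta)x)\big\},\qquad\theta\in\IT,\ x\in F.$$
By $Q:\hat\IT\times F\to X_a$ and $\pr:X_a\to\IT$ we denote the natural projections.
\end{definition}

\begin{lemma}\label{l:peano} The space $X_a$ is a continuum and the fibers of $\pr$ are homeomorphic to $F$. If $F$ is locally connected, then so is $X_a$.
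\end{lemma}

\begin{proof} Since $a(s)\to\id$ as $s\to\theta$, $s\ne\theta$, the equivalence relation defining $X_a$ is closed. So $X_a$ is compact and Hausdorff. It is a continuous image of $C\times F$, where $C$ is the metrizable compactum obtained from $\IT$ by splitting only the countably many labeled points. Hence $X_a$ is metrizable. The fibers of $\pr$ are copies of $F$, so $X_a$ is connected.

Let $B$ be a closed connected neighborhood of $x\in F$, and let $I=(\theta,\beta)$ be so short that $a(s)x\in B$ for all $s\in I$. The compactum $Q(\hat I\times B)$ projects onto $\bar I$ with connected fibers and hence is connected. A similar set exists on the left of $\theta$ for the point $a(\theta)^{-1}x$. The union of these two sets is a connected neighborhood of $Q(\theta^+,x)$, which can be made arbitrarily small if $F$ is locally connected.
\end{proof}

Let $G$ be a subgroup of $\HH(F)$. An {\em $\eta$-chain} is a sequence $g_0,\dots,g_N\in G$ such that for each $i\ge1$
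$$g_iu_i=v_ig_{i-1}\quad\mbox{for some $u_i,v_i\in G$ with $\|u_i\|,\|v_i\|<\eta$}.$$
Two elements of $G$ are {\em linked in} a set $\OO\subset\HH(F)$ if for every $\eta>0$ they are the ends of an $\eta$-chain contained in $\OO$. This relation is symmetric and transitive. If $g,h$ are linked in $\OO$ and $k\in G$, then $kg,kh$ are linked in $k\OO$.

\begin{definition} A subgroup $G\subset\HH(F)$ is called {\em flexible} if it satisfies the following conditions.
\begin{itemize}
\item[(F1)] For each $\e>0$ there is $\delta>0$ such that if $d(x,y)<\delta$, then $y$ lies in the closure of $\{gx:g\in G,\ \|g\|<\e\}$.
\item[(F2)] For each neighborhood $\OO$ of $\id$, all elements of $G$ which are sufficiently close to $\id$ are linked to $\id$ in $\OO$.
\item[(F3)] For each $\e>0$ there are a compact polyhedron $D\subset\IR^s$, a tree $\tau\subset D$ which is a partition between closed sets $D_0,D_1\subset D$, and a map $f:D\to F$ with the following property. For each $\eta>0$ there are maps $S_0,\dots,S_N:F\to D$ and elements $u_1,\dots,u_N\in G$ such that $S_0(F)\subset D_0$, $S_N(F)\subset D_1$, and for all $i$
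$$d(fS_i,\id)<\e,\qquad \sup|S_iu_i-S_{i-1}|<\eta.$$
\end{itemize}
\end{definition}

Observe that in (F3) we have $\|u_i\|<3\e$ once $\eta$ is small enough. Condition (F2) is a form of local connectedness for the Roelcke uniformity of $G$ (see \cite{RD}). It does not require $G$ to contain any paths.

\begin{theorem}\label{main2} If a continuum $F$ has a flexible group of homeomorphisms, then there is a labeling $a$ such that
\begin{enumerate}
\item the twisted torus $X_a$ is homogeneous, and
\item for each closed arc $A\subset\IT$ and each $\e>0$ the space $\pr^{-1}(A)$ contains a partition between its two end fibers which admits an $\e$-map into a tree.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3} For every $3\le n\le\w$ there is an $n$-dimensional Peano continuum $F$ which contains $\II^n$ and has a flexible group of homeomorphisms.
\end{theorem}

\section{Homogeneity of generic twisted tori}\label{s:hom}

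In this and the next section $G\subset\HH(F)$ is a flexible group, and labelings take values in $G$.

We lose no generality assuming that $G$ is countable and that any two elements of $G$ are linked in $\HH(F)$. Indeed, start with a countable dense subgroup. For each of its elements $h$ and all rational $\e,\eta>0$ adjoin the elements $u_i,v_i$ of one $\eta$-chain from $\id$ to $h$ in $B(\id,\e)$, if $G$ has such a chain. Repeating this $\w$ times, we get a countable flexible group. Then pass to its open subgroup generated by a small neighborhood of $\id$. This subgroup is flexible too, and all its elements are linked to $\id$ by (F2).

\begin{lemma}\label{l:link} Each neighborhood $\OO$ of a point $g\in\HH(F)$ contains a neighborhood $\OO'$ of $g$ such that any two elements of $G\cap\OO'$ are linked in $\OO$.
\end{lemma}

\begin{proof} Take neighborhoods $\OO_1$ of $g$ and $\mathcal V$ of $\id$ with $\OO_1\mathcal V\subset\OO$. If $k,h\in G\cap\OO_1$ are sufficiently close to $g$, then $\id$ and $k^{-1}h$ are linked in $\mathcal V$ by (F2). So $k$ and $h$ are linked in $k\mathcal V\subset\OO$.
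\end{proof}

The next lemma is a standard inductive convergence argument.

\begin{lemma}\label{l:trans} The closure $\bar G$ of $G$ in $\HH(F)$ acts transitively on $F$.
\end{lemma}

\begin{proof} Since $F$ is connected, it suffices to show that the orbits of $\bar G$ are open. By (F1), for $g\in G$ and $k\in\w$ there is a positive number $\delta_k(g)<2^{-k}$ such that each point $\delta_k(g)$-close to $gx$, $x\in F$, can be approximated by points $g'x$ with $g'\in G\cap B(g,2^{-k})$.

Let $d(x,y)<\delta_0(\id)$ and $g_0=h_0=\id$. Assume that $d(g_kx,h_ky)<\delta_k(g_k)$. Choose $g_{k+1}\in G\cap B(g_k,2^{-k})$ with $d(g_{k+1}x,h_ky)<\delta_k(h_k)$, and then $h_{k+1}\in G\cap B(h_k,2^{-k})$ with $d(g_{k+1}x,h_{k+1}y)<\delta_{k+1}(g_{k+1})$. The limits $g,h\in\bar G$ of these sequences satisfy $gx=hy$.
\end{proof}

Fix a labeling $a$. A {\em block} is a triple $(I,I',g)$ consisting of open arcs $I,I'\subset\IT$ and an element $g\in G$. It is {\em controlled by} a set $\OO$ if for all $\theta\in I$ and $\theta'\in I'$ the elements $ga(\theta)^{-1}$ and $a(\theta')g$ are linked to $g$ in $\OO$. It is {\em $\e$-good} if it is controlled by $B(g,\e)$. By Lemma~\ref{l:link}, there is a number $\delta(g,\e)>0$, independent of $a$, such that the block is $\e$-good whenever all labels on $I\cup I'$ have norm $<\delta(g,\e)$.

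A {\em subdivision of $(I,I')$ from $g$ to $h$ in $\OO$} consists of points $\theta_1<\dots<\theta_N$ of $I$, points $\theta'_1<\dots<\theta_N'$ of $I'$, and elements $g=g_0,\dots,g_N=h$ of $G\cap\OO$ such that
$$g_i\,a(\theta_i)=a(\theta'_i)\,g_{i-1}\qquad\mbox{for $1\le i\le N$}.$$
The points cut $I$ and $I'$ into consecutive arcs $I_i$ and $I_i'$, $0\le i\le N$. The triples $(I_i,I'_i,g_i)$ are the {\em blocks of the subdivision}, and those with $0<i<N$ are its {\em inner} blocks. Let $\BB$ be the countable family consisting of $\HH(F)$ and of the balls $B(g,\e)$ with $g\in G$ and rational $\e$.

\begin{definition}\label{d:generic} A labeling is {\em generic} if for any open arcs $I,I'$, any $\OO\in\BB$, any $g,h\in G$ linked in $\OO$, and any $\e>0$ there is a subdivision of $(I,I')$ from $g$ to $h$ in $\OO$ whose inner blocks are $\e$-good.
\end{definition}

The following proposition is proved by a back-and-forth argument in which the large labels are matched first and the small ones are postponed. This is the scheme used by Banakh and Repov\v s \cite{BR} for the elements of dense vanishing decompositions; compare also Bennett \cite{Be}.

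\begin{proposition}\label{p:arc} Let $a$ be generic, let a block $(I,I',g)$ be controlled by $\OO\in\BB$, and let $h$ be linked to $g$ in $\OO$. For each $\e>0$ there are an increasing homeomorphism $\psi:\bar I\to\bar I'$ and a map $\varphi$ from $\hat I$ into the $\e$-neighborhood of $\OO$ in $\HH(F)$ which takes the values $g$ and $h$ at the left and right ends of $\hat I$ and satisfies
\begin{equation}\label{jump}
\varphi(\theta^+)\,a(\theta)=a(\psi(\theta))\,\varphi(\theta^-)
\end{equation}
for all $\theta\in I$.
\end{proposition}

\begin{proof} The inductive step is contained in the following claim.

\begin{claim}\label{cl:sub} For each $\gamma>0$ there is a subdivision of $(I,I')$ from $g$ to $h$ in $\OO$ all of whose blocks are $\gamma$-good and have arcs of length $<\gamma$.
\end{claim}

\begin{proof} Call a point {\em large} if its label has norm $\ge\delta(g,\gamma)$. There are finitely many large points, and the unlabeled points are dense. So we can choose points $s_1<\dots<s_r$ in $I$ and $s'_1<\dots<s'_r$ in $I'$ which include all large points of $I$ and $I'$, respectively, and such that for each $j$ one of $s_j,s_j'$ is unlabeled. Then $k_j=a(s'_j)ga(s_j)^{-1}$ is linked to $g$ in $\OO$.

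Choose open arcs $J_j,J_j'$ with left ends $s_j,s'_j$ so short that $(J_j,J_j',k_j)$ is $\gamma$-good. Choose open arcs $J,J'$ with the same right ends as $I,I'$ so short that $(J,J',h)$ is $\gamma$-good. We can assume that $J_1,\dots,J_r,J$ are disjoint subarcs of $I$ and $J'_1,\dots,J'_r,J'$ are disjoint subarcs of $I'$. By genericity, subdivide each $(J_j,J_j')$ from $k_j$ to $g$, and $(J,J')$ from $g$ to $h$, in $\OO$ and with $\gamma$-good inner blocks. Together with the points $s_j,s_j'$, this gives a subdivision of $(I,I')$ from $g$ to $h$. Each of its blocks is one of these inner blocks, or is a part of $(J_j,J'_j,k_j)$ or of $(J,J',h)$, or carries the element $g$ and contains no large point. So all blocks are $\gamma$-good. To make the arcs short, cut them further at unlabeled points without changing the elements of $G$.
\end{proof}

Take positive rational numbers $\e_k$ with $\sum_{k\ge1}\e_k<\e$. Apply the claim with $\gamma=\e_1$ to get the first subdivision. Given the $k$-th subdivision, apply the claim to each of its blocks $(J,J',g')$, subdividing it from $g'$ to $g'$ in $B(g',\e_k)$ with $\gamma=\e_{k+1}$. The division points are dense in $I$ and $I'$, and their correspondence extends to an increasing homeomorphism $\psi$. Let $\varphi_k:\hat I\to G$ be the locally constant map equal to $g'$ on $\hat J$ for each block $(J,J',g')$ of the $k$-th subdivision. Since $\hat d(\varphi_k,\varphi_{k+1})<\e_k$, these maps converge uniformly to a map $\varphi$ with the required range and end values.

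If $\theta$ is a division point, then the values $\varphi_k(\theta^\pm)$ are eventually constant and (\ref{jump}) holds. Otherwise $\varphi(\theta^-)=\varphi(\theta^+)$. Since the blocks of the $k$-th subdivision are $\e_k$-good, in the limit we get $\varphi(\theta^+)a(\theta)^{-1}=\varphi(\theta^+)=a(\psi(\theta))\varphi(\theta^+)$. So $\theta$ and $\psi(\theta)$ are unlabeled, and (\ref{jump}) holds again.
\end{proof}

\begin{theorem}\label{t:hom} The twisted torus of a generic labeling is homogeneous.
\end{theorem}

\begin{proof} Take any points $Q(\alpha^+,x)$ and $Q(\beta^+,y)$ of $X_a$. By Lemma~\ref{l:trans}, there is $g\in\bar G$ with $gx=y$. Put $g'=a(\beta)^{-1}ga(\alpha)$. Cut $\IT\setminus\{\alpha\}$ and $\IT\setminus\{\beta\}$ at unlabeled points into consecutive arcs $I_k$ and $I'_k$, $k\in\IZ$. Choose $g_k\in G$ tending to $g$ as $k\to-\infty$ and to $g'$ as $k\to+\infty$.

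The labels on $I_k\cup I_k'$ tend to $\id$ as $|k|\to\infty$. By Lemma~\ref{l:link}, there are sets $\OO_k\in\BB$, with diameters tending to zero, such that $(I_k,I'_k,g_k)$ is controlled by $\OO_k$ and $g_{k+1}$ is linked to $g_k$ in $\OO_k$. (For finitely many $k$ we may take $\OO_k=\HH(F)$.) Apply Proposition~\ref{p:arc} to these data with $\e=2^{-|k|}$, and put $\psi(\alpha)=\beta$, $\varphi(\alpha^+)=g$, $\varphi(\alpha^-)=g'$. We obtain an orientation preserving homeomorphism $\psi$ of $\IT$ and a map $\varphi:\hat\IT\to\HH(F)$ satisfying (\ref{jump}) for all $\theta\in\IT$. By (\ref{jump}), the homeomorphism $(\theta^\pm,z)\mapsto(\psi(\theta)^\pm,\varphi(\theta^\pm)z)$ of $\hat\IT\times F$ permutes the elements of the decomposition. The induced homeomorphism of $X_a$ sends $Q(\alpha^+,x)$ to $Q(\beta^+,y)$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s:exist}

We shall use the following well-known fact.

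\begin{lemma}\label{l:factor} Let $\phi:Z\to Z'$ be a surjective map of compact Hausdorff spaces and $\Psi:Z\to\IR^s$ a map with $\diam\,\Psi(\phi^{-1}(z))<\eta$ for all $z\in Z'$. Then $|\Phi\phi-\Psi|<\eta$ for some map $\Phi:Z'\to\IR^s$.
\end{lemma}

\begin{proof} Each $z\in Z'$ has a neighborhood $V_z$ such that $\Psi(\phi^{-1}(V_z))$ lies in an open $\eta$-ball. Average the centers of these balls by a partition of unity.
\end{proof}

We shall construct a labeling by induction. After each step finitely many points have received labels, and a bound $\delta>0$ is imposed on the norms of all future labels. This bound is at least halved at each step. Points which never receive a label are unlabeled. The steps perform the following countably many tasks.
\smallskip

{\bf Tasks of the first kind} correspond to the data $I,I',\OO,g,h,\e$ of Definition~\ref{d:generic} in which $\e$ and the ends of $I,I'$ are rational. Choose disjoint subarcs $J\subset I$ and $J'\subset I'$ containing no points used before, and a $\delta$-chain $g=g_0,\dots,g_N=h$ in $\OO$. Assign its elements $u_1,\dots,u_N$ to consecutive points of $J$ and $v_1,\dots,v_N$ to consecutive points of $J'$. Then decrease $\delta$ below all the numbers $\delta(g_i,\e)$. These tasks make the final labeling $a$ generic, so $X_a$ is homogeneous by Theorem~\ref{t:hom}.
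\smallskip

{\bf Tasks of the second kind} correspond to an arc $I$ with rational ends and a rational $\gamma>0$. Apply (F3) with $\e<\frac13\min\{\gamma,\delta\}$. Write $D\setminus\tau$ as the union of disjoint open sets $V_0\supset D_0$ and $V_1\supset D_1$, and fix a neighborhood retraction $r$ onto $D$. Choose $\eta>0$ such that for all $y\in D$ and $z\in\IR^s$ with $|y-z|<\eta$ the point $r(z)$ is defined, $d(fr(z),f(y))<\e$, and $y\in D_j$ implies $r(z)\in V_j$. Let $S_i$ and $u_i$ be given by (F3) for this $\eta$. Then $\|u_i\|<3\e<\delta$.

Choose points $\theta_0<\dots<\theta_{N+1}$ in $I$ such that $J=(\theta_0,\theta_{N+1})$ contains no points used before. Put $a(\theta_i)=u_i$ for $1\le i\le N$, and decrease $\delta$ so that $\|g\|<\delta$ implies $|S_ig-S_i|<\eta$ for all $i$.

Now consider the final labeling. Define $\Psi:\hat J\times F\to D$ by $\Psi(t,x)=S_i(x)$ for $t\in\hat J_i$, where $J_i=(\theta_i,\theta_{i+1})$. The oscillation of $\Psi$ on each fiber of $Q$ is less than $\eta$. Composing the map given by Lemma~\ref{l:factor} with $r$, we obtain a map $\Phi:\pr^{-1}(\bar J)\to D$ which sends the two end fibers into $V_0$ and $V_1$ and satisfies $d(f\Phi Q(t,x),x)<2\e<\gamma$ on $\hat J\times F$. Hence $P=\Phi^{-1}(\tau)$ is a partition in $\pr^{-1}(\bar J)$ between the end fibers, and each fiber of $\Phi|P:P\to\tau$ lies in a set $Q(\hat I\times B)$ with $\diam\,B\le2\gamma$.
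\smallskip

Given a closed arc $A$, fix an unlabeled point $\theta$ in its interior. By compactness, the diameters of the sets $Q(\hat I\times B)$ tend to zero as $I$ shrinks to $\theta$ and $\diam\,B\to0$. So the tasks of the second kind yield the statement (2) of Theorem~\ref{main2}.

\section{Thin extensions of polyhedra}\label{s:thin}

From now on $3\le n\le\w$ is fixed. By a {\em polyhedron} we understand a connected finite union of simplices of dimension $\le n$ with rational vertices in a Euclidean space, and all PL maps are rational. So there are only countably many polyhedra and PL maps. Gluing two polyhedra along a PL homeomorphism of subpolyhedra gives a polyhedron. The same is true for attaching a 2-dimensional polyhedron along a subgraph by a PL map which is constant on no segment: make the attaching map simplicial and subdivide barycentrically twice. A {\em PL path} will always be constant on no segment. Each path in a non-degenerate polyhedron can be approximated by PL paths, keeping its rational endpoints.

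\begin{definition} Let $A\subset B$ be polyhedra. A {\em growth} of $B$ from $A$ is a continuous family of retractions $c_t:B\to B_t$, $t\in\II$, onto increasing subsets such that $B_0=A$, $B_1=B$, and $B_t$ is a polyhedron for rational $t$.

Given a pseudometric $\rho$ on $B$, we say that $B$ is {\em $(\rho,c)$-thin over $A$} if it has a growth from $A$ such that for each $t$ each point of $B_t$ can be reached from $A$ by a path in $B_t$ of $\rho$-diameter $\le c$. Such paths are called {\em hairs}. We call $A$ and $B$ {\em $\rho$-adjacent} (in either order) if $B$ is $(\rho,1)$-thin over $A$ and $\rho(r,\id)\le1$ for some retraction $r:B\to A$.
\end{definition}

\begin{lemma}\label{l:thin}
\begin{enumerate}
\item If $C$ is $(\rho,c')$-thin over $B$ and $B$ is $(\rho,c)$-thin over $A$, then $C$ is $(\rho,c+c')$-thin over $A$.
\item If $B$ is $(\rho,c)$-thin over $B\cap A$, then $A\cup B$ is $(\rho,c)$-thin over $A$.
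\item For any growth $(B_t)$ and any pseudometric $\rho$ there is $\gamma>0$ such that $B_s$ and $B_t$ are $\rho$-adjacent for all rational $s<t<s+\gamma$, as witnessed by the growth $(B_u)_{s\le u\le t}$.
\end{enumerate}
\end{lemma}

\begin{proof} For (1) concatenate the growths, and for (2) extend the retractions by the identity of $A$. In (3) use the retraction $c_s|B_t$, the hairs $w\mapsto c_w(x)$, $s\le w\le u$, for $x\in B_u$, and the uniform continuity of the growth.
\end{proof}

Let $K_1,K_2$ be non-degenerate polyhedra with pseudometrics $\rho_1,\rho_2$. A {\em span} is a polyhedron $W$ with two maps $p_i:W\to K_i$. A {\em core} of a map $p:W\to K$ is a subpolyhedron mapped by $p$ PL homeomorphically onto $K$. A span is {\em $c$-fine} if for each $i$ the map $p_i$ has a core over which $W$ is $(p_i^*\rho_i,c)$-thin.

We shall make spans fine by attaching triangles, in the spirit of the usual way of improving the connectivity of a map by attaching cells (cf.\ \cite{Bes}). Let $\alpha$ be a PL path in $W$ starting in a core $C$ of $p_1$, and identify $C$ with $K_1$. Choose a PL path $\beta$ in $C$ and a homotopy $H$ with $H(v,0)=\beta(v)$, $H(v,1)=p_1\alpha(v)$, $H(0,\cdot)=\alpha(0)$. We always take its tracks to have diameter $\le\frac14$ in each of the finitely many pseudometrics on $K_1$ under consideration. Attach the triangle
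$$\Delta=\{(u,v):0\le u\le v\le1\}$$
to $W$ by gluing $(v,v)$ to $\alpha(v)$ and $(0,v)$ to $\beta(v)$. We call $\Delta$ a {\em $p_1$-fin along $\alpha$}. Sliding points in the direction $(-1,-2)$ defines a retraction $\pi:W\cup\Delta\to W$ and a growth $(W\cup\Delta_t)$ from $W$, where $\Delta_t=\{(u,v)\in\Delta:v\le t\}$. We extend the maps of the span to the fin by
$$p_1(u,v)=H(v,u/v),\qquad p_2(u,v)=p_2\pi(u,v).$$
The following properties are immediate.
\begin{itemize}
\item[(a)] Each point of $\Delta_t$ is joined in $\Delta_t$ to $C$ by a horizontal segment of $p_1^*\rho_1$-diameter $\le\frac14$, and to $W$ by a segment on which $\pi$ and $p_2$ are constant.
\item[(b)] The point $p_1(u,v)$ is $\frac14$-close to $p_1\alpha(v)$, and $\pi(u,v)\in\alpha([0,v])\cup\beta([0,v])$.
\end{itemize}
The $p_2$-fins are defined symmetrically. When several fins are attached to $W$, all their paths lie in $W$.

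\begin{lemma}\label{l:fins} Let $(W_t)$ be a growth of a span $W$ from a core $C$ of $p_1$. Assume that for all $t$ and $x\in W_t$ a path in $W_t$ from $C$ to $x$ is prescribed. Then we can make $W$ $(p_1^*\rho_1,1)$-thin over $C$ by attaching finitely many $p_1$-fins along paths which are arbitrarily close to prescribed ones.
\end{lemma}

\begin{proof} Diameters will be measured by $\rho=p_1^*\rho_1$. Choose rational numbers $0=t_0<\dots<t_k=1$ with steps as small as Lemma~\ref{l:thin}(3) requires for the pseudometric $4\rho$. For $i\ge1$ take a finite set $E_i\subset W_{t_i}$ of rational points such that each point of $W_{t_i}$ is joined to $E_i$ by a path in $W_{t_i}$ of diameter $\le\frac14$. For each $e\in E_i$ attach a fin along a PL path in $W_{t_i}$ which ends at $e$ and approximates the prescribed path.

Grow the resulting polyhedron in the following order: $W_{t_1}$, the fins of $E_1$, $W_{t_2}$, the fins of $E_2$, and so on. Points of the fins have hairs by (a). A point of $W_t$, $t_i\le t\le t_{i+1}$, is joined to $W_{t_i}$ and then (if $i\ge1$) to some $e\in E_i$ and along the top side of its fin to $C$. Each of these three paths has diameter $\le\frac14$.
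\end{proof}

Assume now that we are also given maps $f_i:K_i\to Z$ into a space with a pseudometric $\rho$. A span is called {\em $c$-rough} if $\rho(f_1p_1,f_2p_2)\le c$ and each $p_i$ has a core over which $W$ is $((f_1p_1)^*\rho,c)$-thin. A fin on such a span is {\em short} if its path $\alpha$ has $(f_1p_1)^*\rho$-diameter $\le c+1$.

\begin{corollary}\label{c:fine} Each $c$-rough span can be made $1$-fine by attaching finitely many short fins. After attaching any short fins we have $\rho(f_1p_1,f_2p_2)\le4c+2$.
\end{corollary}

\begin{proof} Apply Lemma~\ref{l:fins} to the hairs of both cores. To check thinness for $p_1$, grow the $p_2$-fins last. By (a), their points are joined to $W$ by paths on which $p_1$ is constant. The same works for $p_2$. By (b), the two values $f_1p_1(w)$ and $f_2p_2(w)$ at a point $w$ of a fin along $\alpha$ lie within $c+\frac14$ and $2c+\frac14$ (in some order) of the set $f_1p_1\alpha(\II)$. This gives the estimate.
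\end{proof}

The trees of Theorem~\ref{main1} come from the following construction.

\begin{lemma}\label{l:double} Let $K$ be a non-degenerate polyhedron which has a growth from a point, and let $\rho$ be a pseudometric on $K$. There are a polyhedron $D$ (called a {\em double} of $(K,\rho)$) and maps $f:D\to K$, $\lambda:D\to\II$ such that
\begin{enumerate}
\item $D_0=\lambda^{-1}(0)$ and $D_1=\lambda^{-1}(1)$ are cores of $f$, and $\lambda^{-1}(\frac12)$ is a tree;
\item $D$ is $(f^*\rho,1)$-thin over each $D_i$, with hairs along which $\lambda$ is monotone.
\end{enumerate}
\end{lemma}

\begin{proof} Let $(K_t)$ be a growth from a point $o$. Choose $t_i$ and $E_i\subset K_{t_i}$ as in the proof of Lemma~\ref{l:fins}, and for each $e\in E_i\setminus\{o\}$ take a PL path in $K_{t_i}$ from $o$ to $e$. These paths define a map $\alpha:\tau\to K$ on a wedge $\tau$ of intervals. Attach $\tau\times\II$ to $K\times\{0,1\}$ by gluing $(s,j)$ to $(\alpha(s),j)$ for $j=0,1$. Let $\lambda$ be the second coordinate, and let $f$ be the first coordinate on $K\times\{0,1\}$ and $f(s,v)=\alpha(s)$ on $\tau\times\II$.

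Starting from $D_0$, first grow the vertical segment over the wedge point. Then for $i=1,2,\dots$ grow $K_{t_i}\times\{1\}$, followed by the squares corresponding to $E_i$. Three sides of each square are already present, and we fill it through the rectangles $[0,s]\times\II$. At every moment each point of $\tau\times\II$ added so far has a vertical hair. Each point added to $D_1$ is joined in the present part of $D_1$, by a path of diameter $\le\frac12$, to the top of a present vertical segment. The growth from $D_1$ is symmetric.
\end{proof}

\section{Existence of an absorbing sequence of polyhedra}\label{s:fiber}

In this section we construct the fiber $F$ as a generic inverse limit, following the general pattern of Fra\"\i ss\'e sequences \cite{IS}, \cite{Ku}.

Consider polyhedra $L_0\subset L_1\subset\cdots$ with metrics $d_j$ and retractions $r_j:L_{j+1}\to L_j$ such that $L_0$ is a cube, $r_j^*d_j\le\frac12d_{j+1}$, and $L_{j+1}$ is $(r_j^*d_j,1)$-thin over $L_j$. Let $F$ be the inverse limit of the maps $r_j$, endowed with any metric $d$. The union $L=\bigcup_jL_j$ is a dense subset of $F$, and the projections $R_m:F\to L_m$ are retractions. We denote the pseudometric $R_m^*d_m$ on $F$ again by $d_m$. Each $L_m$ has a growth from a point, because a cube has one. Since $d_j\le2^{j-m}d_m$ for $j\le m$, we have the following two properties.
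\begin{itemize}
\item[(L1)] $L_k$ is $(d_m,2)$-thin over $L_m$ for all $k\ge m$.
\item[(L2)] For any pseudometric $\rho$ on $F$ and any $C,\e>0$, if $m$ is large enough, then $d_m(x,y)\le C$ implies $\rho(x,y)<\e$.
\end{itemize}
Thanks to (L2), it will be enough to bound errors in $d_m$ by absolute constants, for which we write $O(1)$.

\begin{lemma}\label{l:lc} For each $j$ there is $\delta>0$ such that for all $m\ge j$ any two $\delta$-close points of $L_m$ are joined by a path in $L_m$ of $d_j$-diameter $\le5$. The space $F$ is a Peano continuum of dimension $\le n$.
\end{lemma}

\begin{proof} A hair of a point $x\in L_m$ given by (L1), together with its image under $R_j$, joins $x$ to $R_j(x)$ and has $d_j$-diameter $\le 2$. If $x,y$ are close, then $R_j(x)$ and $R_j(y)$ are joined by a path in $L_j$ of diameter $\le1$. This proves the first statement. Passing to Hausdorff limits of such paths, we see that close points of $F$ lie in a continuum of $d_j$-diameter $\le5$. So $F$ is locally connected by (L2). Finally, $\dim F\le n$ since $\dim L_j\le n$ for all $j$.
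\end{proof}

For a polyhedron $A\subset L_m$ and a pseudometric $\rho$ on $F$ put
$$\thk_\rho(A)=\inf\{c:\mbox{$L_k$ is $(\rho,c)$-thin over $A$ for all sufficiently large $k$}\}.$$
If $B$ is $(\rho,c)$-thin over $A$, then $\thk_\rho(A)\le c+\thk_\rho(B)$.

\begin{definition} A {\em chart} of a polyhedron $W$ is a pair $(\iota,S)$, where $\iota$ is a PL embedding of $W$ into some $L_m$ and $S:F\to W$ is a map with $S\iota=\id$. For a pseudometric $\sigma$ on $W$ the number $\thk_{S^*\sigma}(\iota(W))$ is called the {\em $\sigma$-thickness} of the chart.
\end{definition}

\begin{theorem}\label{t:absorb} The sequence $(L_j,d_j,r_j)$ can be chosen so that $F$ contains $\II^n$ and has the following property. Let $W$ be a polyhedron which is $(p^*d_m,4)$-thin over a core of a map $p:W\to L_m$, and let $\sigma$ be a pseudometric on $W$. Then $W$ has a chart $(\iota,S)$ of $\sigma$-thickness $\le1$ such that $\iota=p$ on the core and $d_m(pS,\id)\le20$.
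\end{theorem}

\begin{proof} Identify the core with $L_m$, so that $p$ is a retraction. For each of the countably many polyhedra $W\supset L_m$ fix a metric $e$ and a countable dense subset of the set of retractions satisfying the hypothesis. A {\em task} consists of $m$, $W$, a retraction $p$ from this subset, and an integer $N\ge1$. Enumerate the tasks as they appear, so that each is performed at some step $j\ge m$.

At this step glue $W$ and $L_j$ along $L_m$ to get a polyhedron $U$. Make it a span over $(W,Ne)$ and $(L_j,d_j)$ by
$$p_1=\id_W\cup R_m|L_j,\qquad p_2=p\cup\id_{L_j}.$$
By Lemma~\ref{l:thin}(2), this span is $4$-rough with respect to the maps $f_1=p$, $f_2=R_m|L_j$ into $(L_m,d_m)$. Let $L_{j+1}$ be the $1$-fine span given by Corollary~\ref{c:fine}, let $r_j=p_2$, and choose a metric $d_{j+1}\ge2r_j^*d_j+2Np_1^*e$. The inclusion $W\subset L_{j+1}$ and the map $S=p_1R_{j+1}$ will form a chart with $d_m(pS,\id)\le18$, and every $L_k$, $k>j$, will be $(NS^*e,2)$-thin over $W$ by (L1). Given arbitrary $p$ and $\sigma$, use a task whose retraction is $1$-close to $p$ and whose $N$ is so large that $Ne\le2$ implies $\sigma\le1$.

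If $n$ is finite, start with $L_0=\II^n$. If $n=\w$, start with $L_0=\II$ and reserve infinitely many steps for attaching $\II^k\times\II$ along the previously constructed cube $\II^k=\II^k\times\{0\}$, with $r_j$ the projection. The inverse limit of these cubes is a copy of $\II^\w$ in $F$.
\end{proof}

\section{Topological equivalence of charts}\label{s:charts}

Fix a sequence given by Theorem~\ref{t:absorb}. Let $G$ be the set of all $h\in\HH(F)$ such that $h$ and $h^{-1}$ restrict to PL embeddings of each $L_m$ into some $L_k$, and
$$\thk_\rho(h(A))=\thk_{h^*\rho}(A)$$
for all polyhedra $A\subset L_m$, $m\in\w$, and all pseudometrics $\rho$ on $F$. It is clear that $G$ is a group. Its elements will be obtained from approximately commuting diagrams, as in \cite{Mi}.

\begin{theorem}\label{t:charts} For any charts $(\iota,S)$, $(\iota',S')$ of a polyhedron $W$ which have $\sigma$-thickness $\le1$, there is $h\in G$ such that $h\iota=\iota'$ and $\sigma(S'h,S)\le12$.
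\end{theorem}

\begin{proof} Starting from the given data, we shall construct polyhedra $W=W_0\subset W_1\subset\cdots$ with pseudometrics $\sigma_k$ and pairs of charts $(\iota_k,S_k)$, $(\iota'_k,S_k')$ of $\sigma_k$-thickness $\le1$.

Given the $k$-th data, choose $m=m_k\ge k$ so large that $L_m$ is $(S_k^*\sigma_k,2)$-thin over $\iota_k(W_k)$ and $(S_k'^*\sigma_k,2)$-thin over $\iota'_k(W_k)$, and $d_m\le32$ implies $S_k^*\sigma_k\le1$ and $S_k'^*\sigma_k\le1$. Glue two copies of $L_m$, identifying $\iota_k(w)$ in the first copy with $\iota'_k(w)$ in the second one, and regard the common part as $W_k$. Consider the maps
$$p=\id\cup\iota_kS'_k,\qquad p'=\iota_k'S_k\cup\id$$
of this union into $(L_m,d_m)$. They satisfy $S_kp=S'_kp'$ and form a span which is $2$-rough with respect to $S_k,S_k'$ and $\sigma_k$. Let $W_{k+1}$ be the $1$-fine span given by Corollary~\ref{c:fine}. On $W_{k+1}$ we have $\sigma_k(S_kp,S'_kp')\le10$.

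Put $\sigma_{k+1}=p^*d_m+p'^*d_m$ and apply Theorem~\ref{t:absorb} to $p$ and to $p'$, the cores being the two copies of $L_m$. We get charts $(\iota_{k+1},S_{k+1})$ and $(\iota'_{k+1},S'_{k+1})$ whose embeddings extend $\iota_k$ and $\iota_k'$ and have images containing $L_m$, and such that
\begin{equation}\label{twenty}
d_m(pS_{k+1},\id)\le20,\qquad d_m(p'S'_{k+1},\id)\le20.
\end{equation}

\begin{claim}\label{cl:down} If $\sigma_{k+1}(S_{k+1}x,S'_{k+1}y)\le12$, then $d_{m_k}(y,p'S_{k+1}x)\le32$ and $\sigma_k(S_kx,S_k'y)\le12$.
\end{claim}

\begin{proof} For $w=S_{k+1}x$ we get $d_m(x,pw)\le20$ and $d_m(y,p'w)\le20+12$. By the choice of $m$, this implies $\sigma_k(S_kx,S_k'y)\le1+\sigma_k(S_kpw,S'_kp'w)+1\le12$.
\end{proof}

The maps $\iota'_k\iota_k^{-1}$ combine to a bijection $h:L\to L$. For each $x\in L$ we have $S_kx=S'_khx$ for all large $k$. By downward induction, both conclusions of Claim~\ref{cl:down} hold for $y=hx$ and every $k$. The first conclusion and (L2) show that $h$ is a uniform limit of maps defined on all of $F$, so $h$ extends continuously over $F$. By symmetry, so does $h^{-1}$. Thus $h$ extends to a homeomorphism of $F$, and $\sigma(S'h,S)\le12$ by the second conclusion.

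It remains to check that $h$ preserves thickness. Assume that $\thk_{h^*\rho}(A)<c$ and fix $\e>0$. Let $B=\iota_{k+1}(W_{k+1})$ and $m=m_k$. By (\ref{twenty}), $B$ is $(d_m,41)$-thin over $L_m$ and $\thk_{d_m}(h(B))\le41$. If $k$ is large, then by (L2) the polyhedron $B$ is $(h^*\rho,c+\e)$-thin over $A$ and $\thk_\rho(h(B))\le\e$. Transporting the growth by $h$, we conclude that $\thk_\rho(h(A))\le c+2\e$. The opposite inequality follows by applying the same argument to $h^{-1}$.
\end{proof}

\begin{corollary}\label{c:adj} Let $W,W'$ be $\sigma$-adjacent polyhedra with charts $(\iota,S)$, $(\iota',S')$ of $\sigma$-thickness $O(1)$. Then $\sigma(S'u,S)=O(1)$ for some $u\in G$.
\end{corollary}

\begin{proof} By symmetry, assume that $W\subset W'$, and let $r:W'\to W$ be a retraction with $\sigma(r,\id)\le1$. Then $(\iota'|W,rS')$ is a chart of $W$ whose $\sigma$-thickness exceeds that of $(\iota',S')$ by at most $3$. Apply Theorem~\ref{t:charts} to the two charts of $W$, after dividing $\sigma$ by an absolute constant.
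\end{proof}

\begin{corollary}\label{c:off} For each $m$ there is $g\in G$ with $d_m(g,\id)=O(1)$ and $g(L_m)\cap L_m=\emptyset$.
\end{corollary}

\begin{proof} Let $D$ be a double of $(L_m,d_m)$. Apply Theorem~\ref{t:absorb} to $f$ and $\sigma=f^*d_m$, once with the core $D_0$ and once with the core $D_1$. We get charts with $\iota(D_0)=L_m=\iota'(D_1)$. Theorem~\ref{t:charts} yields $g\in G$ with $g(L_m)=\iota'(D_0)$ and $d_m(g,\id)\le20+12+20$.
\end{proof}

\section{The group $G$ is flexible}\label{s:flex}

In this section we verify the conditions (F3), (F1) and (F2) for $G$. Together with Lemma~\ref{l:lc} and Theorem~\ref{t:absorb}, this will prove Theorem~\ref{main3}.

\begin{proposition} The group $G$ satisfies {\rm(F3)}.
\end{proposition}

\begin{proof} Let $D$ be a double of $(L_m,d_m)$, let $\tau=\lambda^{-1}(\frac12)$, and let $\sigma$ be the Euclidean metric of $D$ multiplied by a number $M$. Follow the growth of $D$ from $D_0$, and then the growth from $D_1$ backwards. By Lemma~\ref{l:thin}(3), we get subpolyhedra $D_0=W_0,\dots,W_N=D_1$ such that consecutive ones are $\sigma$-adjacent and each is $(f^*d_m,1)$-thin over $D_0$ or $D_1$. Theorem~\ref{t:absorb} gives charts $(\iota_i,S_i)$ of $W_i$ of $\sigma$-thickness $\le 1$ with $d_m(fS_i,\id)\le20$. Corollary~\ref{c:adj} gives $u_i\in G$ with $\sigma(S_iu_i,S_{i-1})=O(1)$. It remains to choose $m$ according to $\e$ by (L2), and then $M$ according to $\eta$.
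\end{proof}

\begin{proposition} The group $G$ satisfies {\rm(F1)}.
\end{proposition}

\begin{proof} Fix $j$, let $\delta$ be given by Lemma~\ref{l:lc}, and let $d(x,y)<\delta/2$. By (L2), it suffices to find for each large $m$ an element $g\in G$ with $d_j(g,\id)=O(1)$ and $d_m(gx,y)=O(1)$.

Let $\rho\ge d_m$ be a multiple of $d_m$ so large that each closed $\rho$-ball of radius $4$ in $L_m$ contracts to its center inside a set of $d_m$-diameter $\le1$. Let $D$ be a double of $(L_m,\rho)$ with the pseudometric
$$\sigma(w,w')=48\big(\rho(fw,fw')+|\lambda w-\lambda w'|\big).$$
By Theorem~\ref{t:absorb}, $D$ has a chart $(\iota,S)$ of $\sigma$-thickness $\le1$ with $d_m(fS,\id)\le20$. Put $z=S(x)$. Since the two cores of $D$ play symmetric roles, we can assume that $\lambda(z)\ge\frac12$.

If $m$ is large, then $f(z)$ and $y_m=R_m(y)$ are $\delta$-close. By Lemma~\ref{l:lc}, the closed $\rho$-ball $B$ of radius $4$ around $f(z)$ admits a homotopy $\Theta:B\times\II\to L_m$ from the inclusion to the constant $y_m$ whose image has $d_j$-diameter $\le6$. Choose a map $b:D\to\II$ which vanishes on $D_0$ and wherever $\rho(fw,fz)\ge4$, and equals $1$ on the set
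$$E=\{w\in D:\lambda(w)\ge\tfrac15,\ \rho(fw,fz)\le3\}.$$
Define $q:D\to L_m$ by $q(w)=\Theta(fw,b(w))$ if $fw\in B$, and $q(w)=f(w)$ otherwise. Then $D_0$ is a core of $q$, $q(E)=\{y_m\}$, and $d_j(q,f)\le6$.

Apply Lemma~\ref{l:fins} to the span $(D,q,\id_D)$ and to the hairs over $D_0$ given by Lemma~\ref{l:double}. We get a polyhedron $W\supset D$ which is $(q^*d_m,1)$-thin over $D_0$. The second map of the enlarged span is the retraction $\pi:W\to D$. We can assume that the path $\alpha$ of each fin has $f^*\rho$-diameter $\le2$ and satisfies $\lambda\alpha(v)\ge\lambda\alpha(v')-\frac1{20}$ for $v'\le v$. The estimate of Corollary~\ref{c:fine} gives $d_j(q,f\pi)=O(1)$ on $W$.

\begin{claim}\label{cl:force} If $w\in W$ and $\sigma(\pi w,z)\le12$, then $d_m(qw,y_m)\le1$.
\end{claim}

\begin{proof} We have $\lambda(\pi w)\ge\frac14$ and $\rho(f\pi w,fz)\le\frac14$. If $w\in D$, then $w\in E$. Otherwise $w=(u,v)$ lies in a fin along a path $\alpha$. Since $\pi w\notin D_0$, the property (b) shows that $\pi w=\alpha(v')$ for some $v'\le v$. Then $\alpha(v)\in E$, and $q(w)$ is $\frac14$-close to $q\alpha(v)=y_m$.
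\end{proof}

By Theorem~\ref{t:absorb}, $W$ has a chart $(\iota',S')$ of $\pi^*\sigma$-thickness $\le1$ with $d_m(qS',\id)\le20$. By (a), $W$ is $(\pi^*\sigma,0)$-thin over $D$, so $(\iota'|D,\pi S')$ is a chart of $D$ of $\sigma$-thickness $\le1$. Theorem~\ref{t:charts} yields $g\in G$ with $\sigma(\pi S'g,S)\le12$. Applying Claim~\ref{cl:force} to $w=S'(gx)$, we get $d_m(gx,y)\le21$. Finally, consecutive maps in the sequence
$$g,\quad qS'g,\quad f\pi S'g,\quad fS,\quad\id$$
are $O(1)$-close in $d_j$.
\end{proof}

\begin{proposition} The group $G$ satisfies {\rm(F2)}.
\end{proposition}

\begin{proof} Fix $j$ and put $Y=L_j$. Since $Y$ is a compact ANR, there is $\gamma\in(0,1)$ such that each map from a closed subset of $F$ to $Y$ which is $\gamma$-close to $R_j$ extends to a map $F\to Y$ which is $1$-close to $R_j$. Let $h\in G$ satisfy $d_j(h,\id)<\gamma$, and let $\eta>0$. By (L2), it suffices to join $\id$ to $h$ by an $\eta$-chain of elements $g_i$ with $d_j(g_i,\id)=O(1)$.

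Apply Corollary~\ref{c:off} to a large polyhedron $L_m\supset Y\cup h(Y)$ and replace $h$ by $gh$, which is one step of an $\eta$-chain. This allows us to assume that $h(Y)\cap Y=\emptyset$, and still $d_j(h,\id)<\gamma$. Then there is a map $r:F\to Y$ with
$$r|Y=\id,\qquad r|h(Y)=h^{-1},\qquad d_j(r,\id)\le1.$$
Since $h\in G$ and $h^*d_j\le d_j+2$, we have $\thk_{d_j}(h(Y))\le4$. So $K=L_m$ is $(d_j,5)$-thin over $h(Y)$ for all large $m$. We fix such an $m\ge j$; none of the constants below depends on it.

We shall consider spans $(W,p,q)$ over two copies of $(K,d_m)$, endowed with the pseudometric $\sigma=p^*d_m+q^*d_m$. Roughness will refer to $f_1=f_2=\id$ and $\rho=d_j$. Let us say that $g\in G$ {\em realizes} $W$ if $W$ has a chart $(\iota,S)$ of $\sigma$-thickness $\le4$ with
$$d_m(pS,\id)\le32,\qquad d_m(qS,g)\le32.$$

\begin{claim}\label{cl:real} Each $4$-fine span is realized by some $g\in G$. If $g,g'$ realize $\sigma$-adjacent spans, one of which is a restriction of the other, then $g'u=vg$ for some $u,v\in G$ with $d_m(u,\id)=O(1)$ and $d_m(v,\id)=O(1)$.
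\end{claim}

\begin{proof} Theorem~\ref{t:absorb} gives two charts of a $4$-fine span with $d_m(pS,\id)\le20$ and $d_m(qS',\id)\le20$. Theorem~\ref{t:charts} gives $g$ with $\sigma(S'g,S)\le12$, and then $d_m(qS,g)\le32$.

Now let $S,S'$ belong to charts witnessing that $g,g'$ realize adjacent spans. By Corollary~\ref{c:adj}, $\sigma(S'u,S)=O(1)$ for some $u\in G$. Consecutive maps in each of the sequences $u,\ pS'u,\ pS,\ \id$ and $g'u,\ qS'u,\ qS,\ g$ are $O(1)$-close in $d_m$. So we can take $v=g'ug^{-1}$.
\end{proof}

The span $W'=(K,\id,\id)$ is $0$-fine and is realized by $\id$, with $S=R_m$. Since $\thk_{h^*d_m}(h^{-1}(K))\le2$, we can choose $k\ge m$ so large that $L_k$ is $(h^*d_m,3)$-thin over $h^{-1}(K)$ and $d_k\le2$ implies $d_m+h^*d_m\le1$. Then the span $W''=(L_k,R_m,R_mh)$ is $3$-fine, with the cores $K$ and $h^{-1}(K)$, and is realized by $h$, with $S=R_k$.

\begin{claim}\label{cl:path} The spans $W'$ and $W''$ are the ends of a finite sequence of $4$-fine spans with $d_j(p,q)=O(1)$ in which any two consecutive spans are $\sigma$-adjacent and one of them is a restriction of the other.
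\end{claim}

\begin{proof} Consider a third span $M=(K,r|K,\id)$. Glue $W'$ to $M$ by the identity of $Y$, and glue $W''$ to $M$ by $h|Y:Y\to h(Y)$. The pair $(p,q)$ takes the value $(y,y)$ on both sides of the first gluing and $(y,hy)$ on both sides of the second one. So we obtain a span $U=W'\cup M\cup W''$ with $d_j(p,q)\le1$.

With respect to $p^*d_j$, both $W'$ and $W''$ are $2$-thin over their copies of $Y$, and $M$ is $7$-thin over $Y$ and over $h(Y)$. By Lemma~\ref{l:thin}, $U$ is $9$-thin over $W'$ and over $W''$. Let $(U_t)$ be either of these two growths. Since $W'$ and $W''$ are $(p^*d_j,5)$-thin over their cores, $U_t$ is a $14$-rough span for each rational $t$.

By a {\em completion} of $U_t$ we mean a $3$-fine span obtained by attaching finitely many short fins to $U_t$. By Corollary~\ref{c:fine}, each $U_t$ has a $1$-fine completion, and $U_0$ is its own completion. Any two completions of $U_t$ can be joined by a sequence of the required kind. Indeed, grow the fins of the second completion on the first one, and then remove the fins of the first one by reversing their growths. All intermediate spans are $4$-fine by (a), they satisfy $d_j(p,q)\le58$ by Corollary~\ref{c:fine}, and Lemma~\ref{l:thin}(3) selects a finite sequence of adjacent ones.

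If $t<t'$ and $U_t,U_{t'}$ are $\sigma$-adjacent, then a $1$-fine completion of $U_t$ is $\sigma$-adjacent to its union with $U_{t'}$, and this union is a $2$-fine completion of $U_{t'}$. By Lemma~\ref{l:thin}(3), finitely many such steps lead from $U_0$ to $U$. Hence both $W'$ and $W''$ can be joined to completions of $U$, which in turn can be joined to each other.
\end{proof}

By Claim~\ref{cl:real}, the spans of Claim~\ref{cl:path} are realized by elements $\id=g_0,g_1,\dots,g_N=h$ of $G$. For each of them
$$d_j(g_i,\id)\le d_m(g_i,qS)+d_j(q,p)+d_m(pS,\id)=O(1).$$
By the second part of Claim~\ref{cl:real} and (L2), these elements form an $\eta$-chain, provided that $m$ was chosen large enough.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:main1}

Let $F$ be given by Theorem~\ref{main3} and let $X=X_a$ be given by Theorem~\ref{main2}. By Lemma~\ref{l:peano}, $X$ is a homogeneous Peano continuum whose fibers are $n$-dimensional and contain $\II^n$. Given disjoint closed arcs $A,B\subset\IT$, apply Theorem~\ref{main2}(2) to the closures of the two complementary arcs. The union of the resulting sets is a partition between $\pr^{-1}(A)$ and $\pr^{-1}(B)$. It admits an $\e$-map into a disjoint union of two trees, and hence into a tree.

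It remains to prove that $\dim X\le n$ if $n$ is finite. Recall that a compactum has dimension $\le n$ if and only if each of its maps to $\IR^{n+1}$ can be uniformly approximated by maps without zeros \cite[Chapter VI]{HW}. We shall glue such approximations along thin partitions, as is done in the proof of \cite[Theorem 2.6]{KKTV1}.

Fix a map $g:X\to\IR^{n+1}$ and $\e>0$. For each fiber of $\pr$ some map $X\to\IR^{n+1}$ which is $\e$-close to $g$ has no zeros on this fiber, and hence on all nearby fibers. So we can divide $\IT$ into consecutive closed arcs $J_1,I_1,\dots,J_k,I_k$ and find maps $g_i$ with $|g_i-g|<\e$ that have no zeros over $J_i\cup I_i\cup J_{i+1}$ (indices are taken modulo $k$). It suffices to construct on each set $Z=\pr^{-1}(J_i)$ a map without zeros which is $2\e$-close to $g$ and coincides with $g_{i-1}$ on the left end fiber and with $g_i$ on the right one.

Choose $\kappa>0$ such that $2\kappa$ is less than $\e$ and less than the minima of $|g_{i-1}|$ and $|g_i|$ on $Z$. By Theorem~\ref{main2}(2), there are a partition $P\subset Z$ between the end fibers and a map $\Phi:P\to\tau$ into a tree such that $g_{i-1}$ and $g_i$ have oscillation $<\kappa$ on the fibers of $\Phi$. By Lemma~\ref{l:factor} and the Tietze theorem, there are maps $e,e':\tau\to\IR^{n+1}$ with $|e\Phi-g_{i-1}|<\kappa$ and $|e'\Phi-g_i|<\kappa$ on $P$. Since $\dim(\tau\times\II)\le2\le n$, the linear homotopy from $e$ to $e'$ is $\kappa$-close to a homotopy without zeros. Compose the latter with $\Phi$ and add linear homotopies at both ends. This gives a homotopy $H$ from $g_{i-1}|P$ to $g_i|P$ with
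$$H(x,t)\ne0\quad\mbox{and}\quad|H(x,t)-g(x)|<2\e$$
for all $x\in P$ and $t\in\II$.

Extend $H$ to a homotopy $Z\times\II\to\IR^{n+1}$ from $g_{i-1}$ to $g_i$. The displayed conditions remain true for $x$ in an open neighborhood $O$ of $P$ which misses the end fibers. Write $Z\setminus P=Z_0\cup Z_1$ with disjoint open sets containing the left and the right end fiber, respectively, and choose a map $\mu:Z\to\II$ equal to $0$ on $Z_0\setminus O$ and to $1$ on $Z_1\setminus O$. Then $x\mapsto H(x,\mu(x))$ is the required map on $Z$. This completes the proof of Theorem~\ref{main1}.

\end{document}
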